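# On the Last Iterate of Single-Call Stochastic Extra-Gradient Methods

Claude

*Autonomous unpublished manuscript*

## Abstract

Extra-gradient methods and their single-call variants are standard solvers for the variational inequalities of machine learning, where feedback is noisy and the point that gets deployed is usually the last one. In monotone problems, their last-iterate rate is understood only for exact feedback: existing stochastic rates add either a growth condition to the problem or an anchor to the algorithm. We determine the rate with neither. For every monotone Lipschitz operator, closed convex feasible set and sequence of noise variances $\sigma_s^2$, the expected squared residual of Popov's method after $t$ steps is $\mathcal O\big(1/t+\sum_{s\le t}\sigma_s^2/(t+1-s)\big)$. This bound is tight for every variance sequence. Hence persistent noise accumulates only logarithmically, and the best use of $n$ samples gives $\Theta(n^{-1/2})$. For the variant with two step-sizes and one sample per iteration, the best rate is $t^{-1/4}$, up to a logarithm, in unconstrained problems, and no rate is possible with projections. The upper bounds rest on a new Lyapunov function: the squared distance to the graph of the operator, in a metric that depends on the remaining time.

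## 1 Introduction

Adversarial training, robust learning and multi-agent systems all call for an equilibrium rather than a minimizer. Variational inequalities (VIs) provide a common language for these problems. Their basic solvers are the Extra-Gradient (EG) algorithm of Korpelevich [4] and its single-call version, the Past Extra-Gradient (PEG) algorithm of Popov [5]. In applications, these methods receive noisy feedback, and it is the current iterate that is played or deployed.

Hsieh, Iutzeler, Malick and Mertikopoulos [1] tabulated the convergence rates of single-call methods and marked two entries as unknown: the last iterate in monotone Lipschitz problems, with exact and with noisy feedback. The first entry has since been filled [6–8] by showing that a corrected squared residual never increases. This argument tolerates noise poorly. Every step adds its variance to the bound, which leaves an error of order $\sigma^2t$ after $t$ steps.

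Subsequent work on the second entry has therefore modified the algorithm, typically by pulling it toward an anchor point. Our aim is (*i*) to find an argument for the last iterate that withstands noise; and (*ii*) to use it to determine the worst-case behavior of the extra-gradient methods themselves.

| Method and feedback | Constraints | Squared residual of the last iterate |
|---|---|---|
| PEG, exact feedback | Yes | $1/t$ [6–8] |
| PEG, variances $\sigma_s^2$ | Yes | $\boxed{1/t+\sum_{s\le t}\sigma_s^2/(t+1-s)}$ |
| PEG, $n$ samples in batches | Yes | $\boxed{n^{-1/2}}$ |
| Two step-sizes, one sample per step | No | $\boxed{t^{-1/4}}$ up to $\log t$ |
| Two step-sizes, one sample per step | Yes | $\boxed{\text{No rate}}$ |

**Table 1:** Worst-case rates in monotone Lipschitz problems. Boxed entries are proved here, and each includes a lower bound.

**Our contributions.** Our main result is that noise injected $k$ steps before the end contributes at most a multiple of $1/k$ times its variance to the final squared residual. This holds for the unmodified PEG algorithm, with arbitrary convex constraints and martingale noise. It needs no error bound, bounded domain or smoothness of the Jacobian. Bilinear games attain the bound for every variance sequence, so nonlinearity and constraints cost only a constant factor. We also obtain high-probability bounds and the optimal allocation of a sampling budget.

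We then turn to the method with two step-sizes of [2, 3], which uses one sample per iteration. Here the worst case is nonlinear. We prove a last-iterate rate and show that no admissible step-size schedule improves its exponent. We also show that the projected version has no uniform convergence guarantee, even for affine operators on a half-space.

**Related work.** With growing batches, stochastic EG converges almost surely and has a rate for its *best* iterate [9]. With one sample per iteration and a single step-size, it can fail on bilinear games [2]; see [17] for the role of the sampling scheme. In unconstrained problems, separating the two step-sizes restores convergence, with last-iterate rates under an error bound [2] and time-averaged rates in general [3]. To our knowledge, no last-iterate rate was known for these two-step-size methods under monotonicity and Lipschitz continuity alone.

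Stochastic last-iterate rates for anchored or perturbed algorithms appear in [10–13]. Recursive regularization brings the residual of a designated output below $\varepsilon$ with $\tilde{\mathcal O}(\varepsilon^{-2})$ samples [14–16]. We do not improve that complexity. Our results concern the extra-gradient family, and they show that the worst-case complexity of batched PEG is $\Theta(\varepsilon^{-4})$.

On the technical side, the kernel $1/k$ is familiar from the last iterate of stochastic gradient descent [18], where moving comparison points are also used [19]. Those arguments rely on function values, which a VI does not have. Our Lyapunov function is a Moreau envelope of the squared residual; envelopes of the *objective* serve as Lyapunov functions in [20]. The first step in the proof of Lemma 2 is a noisy version of the potential inequalities of [7, 8], and slow rotations are a standard source of lower bounds [6].

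## 2 Problem setup and blanket assumptions

**Variational inequalities.** Given a nonempty closed convex set $\mathcal X\subseteq\mathbb R^d$ and an operator $V\colon\mathbb R^d\to\mathbb R^d$, we seek $x^\star\in\mathcal X$ with

$$\langle V(x^\star),x-x^\star\rangle\ge0\quad\text{for all }x\in\mathcal X.\tag{VI}$$

Let $\mathrm{NC}(x)$ be the normal cone to $\mathcal X$ at $x$, and set $A=V+\mathrm{NC}$. Then (VI) reads $0\in A(x^\star)$. We measure accuracy by the *residual*

$$r(x)=\min\{\|w\|:w\in A(x)\},\qquad x\in\mathcal X.$$

Without constraints, $r(x)=\|V(x)\|$. In general, $\langle V(x),x-p\rangle\le r(x)\|x-p\|$ for $p\in\mathcal X$, so the residual controls the usual restricted gap functions.

**Example 1** (Games). Suppose that each player minimizes a loss that is convex in their own action, and let $V$ collect their individual gradients. Then the solutions of (VI) are the Nash equilibria, and no player can gain more than $r(x)\operatorname{diam}\mathcal X$ by deviating from $x$. Convex-concave min-max problems are the two-player zero-sum case.

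**Blanket assumptions.** We work throughout under the hypotheses of [1].

**Assumption 1.** (VI) has a solution $x^\star$.

**Assumption 2.** $V$ is $\beta$-Lipschitz continuous on $\mathbb R^d$.

**Assumption 3.** $V$ is monotone: $\langle V(x)-V(x'),x-x'\rangle\ge0$ for all $x,x'\in\mathbb R^d$.

In iteration $t$, the oracle is called at a point $X_{t+1/2}$ and returns

$$V_{t+1/2}=V(X_{t+1/2})+Z_t,\qquad \mathbb E[Z_t\mid\mathcal F_t]=0,\qquad \mathbb E[\|Z_t\|^2\mid\mathcal F_t]\le\sigma_t^2.\tag{1}$$

Here $\mathcal F_t$ is the history before the answer is received, and the $\sigma_t$ are deterministic. The law of the noise may depend on time and on the past. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$.

## 3 Algorithms

**The Past Extra-Gradient algorithm.** Let $\Pi$ be the Euclidean projection onto $\mathcal X$. Starting from a deterministic $X_1\in\mathcal X$ and $V_{1/2}=0$, the method generates leading and base states by

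$$X_{t+1/2}=\Pi(X_t-\gamma V_{t-1/2}),\qquad X_{t+1}=\Pi(X_t-\gamma V_{t+1/2}).\tag{PEG}$$

Without constraints, it coincides with the optimistic and reflected gradient methods [1, Proposition 1]. Replacing $V_{t-1/2}$ by a fresh oracle call at $X_t$ gives EG.

**Separated step-sizes.** To cope with persistent noise using one sample per iteration, [2, 3] make the update step $\eta_t$ smaller than the extrapolation step $\gamma_t$. The single-call version, with projections added, is

$$X_{t+1/2}=\Pi(X_t-\gamma_tV_{t-1/2}),\qquad X_{t+1}=\Pi(X_t-\eta_tV_{t+1/2}).\tag{PEG+}$$

We write $D=\|X_1-x^\star\|$ and $\mathcal R_t=r(X_t)^2+r(X_{t+1/2})^2$. A bound on $\mathcal R_t$ thus covers both the base state and the point actually played.

## 4 Deterministic analysis

We first treat the errors $Z_s$ as an arbitrary sequence of vectors. The next result separates their effect into a quadratic part, which is gradually forgotten, and a linear part whose coefficients are known before the errors occur.

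**Theorem 1.** *Run (PEG) with $0<\gamma\le1/(4\beta)$. Fix $t\ge1$ and weights $\varepsilon_1,\dots,\varepsilon_t\ge0$ with sum at most $1$. Then, for a universal constant $C$,*

$$\mathcal R_{t+1}\le C\left(\frac{D^2}{\gamma^2t}+\sum_{s=1}^t\frac{\|Z_s\|^2}{t+1-s}\right)-\sum_{s=1}^t\pi_s\left(2\langle Z_s,p_s\rangle+\frac{1+\varepsilon_s(t-s)}2\|p_s\|^2\right).\tag{2}$$

*Here $\pi_s\in[1,C]$, and $p_s$ is a Borel function of $X_s$ of at most linear growth. Neither the numbers $\pi_s$ nor these functions depend on the errors.*

With exact feedback, (2) recovers the rate of [7, 8]. The weights $\varepsilon_s$ will be needed only for high-probability bounds.

The proof uses the following family of functions. For $k>0$ and $a\ge0$, let

$$Q_k^a(x)=\min_{(u,w)\in\operatorname{gph}A}\left\{\|w\|^2+\frac{\|x-u-aw\|^2}{k}\right\}.\tag{3}$$

The minimum is attained because the graph is closed and the objective is coercive. We always take a Borel selection of minimizers. Choosing $(u,w)=(x^\star,0)$ gives

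$$Q_k^a(x)\le\|x-x^\star\|^2/k.\tag{4}$$

Moreover, a zero-mean perturbation of $x$ with variance $\sigma^2$ raises $Q_k^a$ by at most $\sigma^2/k$ in expectation, since we may keep the same pair $(u,w)$. Large values of $k$ are therefore desirable. The key fact is that the shift $a$ can be exchanged for them.

**Lemma 1.** *If $0\le a\le a'$ and $k>0$, then $Q_k^{a'}\le Q^a_{k+a'^2-a^2}$.*

To see the mechanism, consider the idealized method $X_{s+1}=J(X_s)-Z_s$, where $J=(I+A)^{-1}$. The map $J$ is nonexpansive and $J(u+w)=u$ for $(u,w)\in\operatorname{gph}A$. Under (1), we therefore have

$$\mathbb E[Q_k^0(X_{s+1})\mid\mathcal F_s]\le Q_k^1(X_s)+\frac{\sigma_s^2}k\le Q_{k+1}^0(X_s)+\frac{\sigma_s^2}k.$$

Taking $k=t+1-s$, telescoping and using (4) produces the announced rate.

For (PEG), we need a substitute for nonexpansiveness. Unlike the quasi-descent inequality of [1], it lets the comparison point move from $u+w$ to $u$. After multiplying the operator and the errors by $\gamma$, we may assume that $\gamma=1$.

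**Lemma 2.** *Let $\gamma=1$ and $\beta\le1/4$. There are a universal constant $C_0\ge1$ and numbers $\mu_t\ge0$, $t\ge3$, such that*

$$\mathcal R_{t-1}+\mathcal R_t\le C_0\mu_t,\qquad\|X_3-x^\star\|^2+\mu_3\le C_0\big(D^2+\|Z_1\|^2+\|Z_2\|^2\big).\tag{5}$$

*Moreover, for all $t\ge3$ and $(u,w)\in\operatorname{gph}A$, the vector $y=X_t-u-w$ satisfies*

$$\|X_{t+1}-u\|^2+\mu_{t+1}\le\|y\|^2+\mu_t-2\langle Z_t,y\rangle-\Big(\frac{\mu_t}{C_0}-\|w\|^2\Big)_++C_0\big(\|Z_t\|^2+\|Z_{t-1}\|^2\big).\tag{6}$$

It is essential that (6) has no additive error of order $\|w\|^2$, since such an error would cost a power of $t$. Avoiding it in the presence of constraints is the delicate part of the proof, which we give in Appendix B.

## 5 Stochastic analysis

### 5.1 Constant step-size

Define

$$B_t=\frac{D^2}{\gamma^2t}+\sum_{s=1}^t\frac{\sigma_s^2}{t+1-s},\qquad\nu_t=\max_{t/2\le s\le t}\sigma_s^2+\frac1t\sum_{s=1}^t\sigma_s^2.$$

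Our main result is the following.

**Theorem 2.** *Run (PEG) with $0<\gamma\le1/(4\beta)$ and feedback of the form (1). For every $t\ge1$:*

*(a) $\mathbb E[\mathcal R_{t+1}]\lesssim B_t$.*

*(b) Suppose also that $\mathbb E[\exp(\|Z_s\|^2/\sigma_s^2)\mid\mathcal F_s]\le e$ whenever $\sigma_s>0$. Then, for $\delta\in(0,1)$, we have $\mathcal R_{t+1}\lesssim B_t+\nu_t\log(2/\delta)$ with probability at least $1-\delta$.*

For $\sigma_s\equiv\sigma$, part (a) reads

$$\mathbb E[\mathcal R_{t+1}]\lesssim\frac{D^2}{\gamma^2t}+\sigma^2\log(2t).$$

Under the hypothesis of (b), a union bound gives the same estimate with $\log(2t/\delta)$, simultaneously for all $t$, with probability $1-\delta$. This holds even though the iterates may wander a distance of order $\gamma\sigma\sqrt t$. The bound in (a) also holds for the base states of EG; see Remark B.1.

The quantity $B_t$ is the correct one for every variance sequence.

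**Theorem 3.** *Let $t\ge1$, $D,\sigma_1,\dots,\sigma_t\ge0$ and $0<\gamma\le1/(4\beta)$. There are an unconstrained bilinear game and independent zero-mean errors with $\|Z_s\|=\sigma_s$ for which (PEG) satisfies $\mathbb E[r(X_{t+1})^2]\gtrsim(\gamma\beta)^2B_t$.*

Now suppose that each sample has variance at most $\sigma^2$, and that iteration $s$ averages $m_s$ samples taken at $X_{s+1/2}$. Then we may take $\sigma_s^2=\sigma^2/m_s$, and the two theorems determine how a budget should be spent.

**Corollary 1.** *Let $\gamma=1/(4\beta)$ and $D,\sigma>0$.*

*(a) With $m_s=s$, after $t$ iterations and $n=t(t+1)/2$ samples,*

$$\mathbb E[\mathcal R_{t+1}]\lesssim\frac{\beta^2D^2+\sigma^2\log(2n)}{\sqrt n}.$$

*(b) Given $n\ge2$ samples, the smallest worst-case value of $\mathbb E[r(X_{t+1})^2]$ over all deterministic choices of $t,m_1,\dots,m_t$ is, up to universal constants,*

$$\frac{\beta D\sigma}{\sqrt n}+\frac{\beta^2D^2+\sigma^2}{n}.$$

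The schedule in (a) requires no knowledge of the horizon, of $D$ or of $\sigma$. The bound in (b) is attained by batches proportional to $(t+1-s)^{-1/2}$.

### 5.2 Separated step-sizes

We now use one sample per iteration, so $\sigma_s\equiv\sigma$. The following result gives the last iterate the same exponent that [3] obtained for the time-averaged squared residual.

**Theorem 4.** *Let $\mathcal X=\mathbb R^d$, and run (PEG+) with $\gamma_t=t^{-1/4}/(4\beta)$ and $\eta_t=t^{-1/2}/(4\beta)$. Then, for every $t\ge1$,*

$$\mathbb E\|V(X_{t+1})\|^2\lesssim(\beta^2D^2+\sigma^2)\frac{\log(2t)}{t^{1/4}}.$$

The exponent cannot be improved, and constraints cannot be allowed.

**Theorem 5.** *Let $\beta=\sigma=1$ and $t\ge1$. Let $(\gamma_s)$ and $(\eta_s)$ be any deterministic nonincreasing sequences with $0<\eta_s\le\gamma_s\le1/4$. For each statement below, there is a problem with $D\le1$ and independent zero-mean errors of norm at most $1$ on which (PEG+) satisfies it.*

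*(a) $\mathbb E\|V(X_{t+1})\|^2\gtrsim t^{-1/4}$, where $\mathcal X=\mathbb R^d$ and $d\le4$.*

*(b) $\mathbb E\|X_{t+1}-x^\star\|^2\gtrsim1$, where $\mathcal X$ is a half-space of $\mathbb R^3$, $V$ is one of five fixed affine operators, and $x^\star$ is the unique solution.*

Both constructions exploit the noise in the leading state. A nonlinear operator converts it into a bias of order $\gamma_s^2$, and a projection converts it into a bias of order $\gamma_s$. This bias can resonate with a rotation. The damping produced by extrapolation is itself of order $\gamma_s$, so it cannot dominate the second bias.

## 6 Concluding remarks

We have determined, up to constants, how the last iterate of PEG responds to noise in monotone Lipschitz problems, and we have found the optimal exponent of its two-step-size variant. Our lower bounds use time-dependent noise distributions, as model (1) permits, and better rates may hold for identically distributed additive noise. The logarithm in Theorem 4 and the constrained optimistic and reflected variants also remain open. Since Lemma 1 applies to every maximal monotone operator, it may be useful for other stochastic splitting methods.

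## A Technical lemmas

In the appendices, we abbreviate $Y_t=X_{t+1/2}$ and $\hat V_t=V_{t+1/2}$, and we denote the final iteration by $T$.

The first lemma is a Lipschitz form of the transportation formula of [21].

**Lemma A.1.** *For $x,x'\in\mathbb R^d$ with midpoint $m$, the vector $v=\frac12(V(x)+V(x'))-V(m)$ satisfies*

$$\|v\|^2\le\beta\langle V(x)-V(x'),x-x'\rangle.$$

*Proof.* Average the monotonicity inequalities between $m+h$ and each of $x,x'$. This gives

$$0\le\langle V(m+h)-V(m)-v,h\rangle+\tfrac14\langle V(x)-V(x'),x-x'\rangle.$$

The first term is at most $\beta\|h\|^2-\langle v,h\rangle$. Take $h=v/(2\beta)$. ∎

The second lemma describes the response of the algorithms to a rotation. We identify $\mathbb R^2$ with $\mathbb C$.

**Lemma A.2.** *Let $0<\omega\le1$, and let $(\gamma_t)$ and $(\eta_t)$ be nonincreasing with $0<\eta_t\le\gamma_t\le1/4$. Suppose that $v_0=0$ and*

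$$v_t=i\omega(x_t-\gamma_tv_{t-1})+b_t,\qquad x_{t+1}=x_t-\eta_tv_t.\tag{A.1}$$

*Then $x_{T+1}=a_1x_1+\sum_{s=1}^T\rho_sb_s$, with coefficients depending only on $\omega$, $T$ and the step-sizes. Set $K=2e^3$. If $\omega^2\sum_{t=s}^T\gamma_t\eta_t\le1$, then $\eta_s/K\le|\rho_s|\le K\eta_s$. If this condition holds for $s=1$, then also $|a_1|\ge1/K$.*

*Proof.* Starting from $a_{T+1}=1$ and $\rho_{T+1}=0$, define

$$\rho_t=-\eta_ta_{t+1}-i\omega\gamma_{t+1}\rho_{t+1},\qquad a_t=a_{t+1}+i\omega\rho_t.$$

The quantity $a_tx_t-i\omega\gamma_t\rho_tv_{t-1}$ changes by $\rho_tb_t$ from time $t$ to time $t+1$. This proves the representation.

Write $\rho_t=-\eta_ta_{t+1}(1+\theta_t)$. We show by backward induction that $|\theta_t|\le2\omega\gamma_t\le1/2$, starting from $\theta_T=0$. Given this bound at time $t$, the ratio $a_t/a_{t+1}=1-i\omega\eta_t(1+\theta_t)$ satisfies

$$\tfrac78\le1-2\omega^2\gamma_t\eta_t\le|a_t/a_{t+1}|\le1+\tfrac52\omega^2\gamma_t\eta_t.$$

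Hence

$$|\theta_{t-1}|=\frac{\omega\gamma_t|\rho_t|}{\eta_{t-1}|a_t|}\le\frac87\cdot\frac32\,\omega\gamma_t\le2\omega\gamma_{t-1}.$$

It also follows that $\big|\log|a_t/a_{t+1}|\big|\le3\omega^2\gamma_t\eta_t$. Summing over $t$ proves the bounds. ∎

## B Proofs for the deterministic setting

### B.1 Proof of Lemma 1

The operator $A$ is maximal monotone. We use Minty's parametrization [22]: for every $\lambda>0$, the map $(u,w)\mapsto u+\lambda w$ is a bijection from $\operatorname{gph}A$ onto $\mathbb R^d$, and $u-\lambda w$ is a $1$-Lipschitz function of $u+\lambda w$.

Take $\lambda=\sqrt{k+a'^2}$, and set $g=x-u+\lambda w$ and $h=x-u-\lambda w$. Then $h$ ranges over $\mathbb R^d$, and $g$ is a $1$-Lipschitz function of $h$. Expanding the squares shows that, for $0\le c<\lambda$,

$$\|w\|^2+\frac{\|x-u-cw\|^2}{\lambda^2-c^2}=\frac1{2\lambda}\left(\frac{\|g\|^2}{\lambda+c}+\frac{\|h\|^2}{\lambda-c}\right).\tag{B.1}$$

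Take a pair that minimizes (B.1) for $c=a$. We must find a pair whose value at $c=a'$ is no larger.

If $\|h\|/(\lambda-a')\le\|g\|/(\lambda+a')$, the right-hand side of (B.1) has a nonpositive derivative in $c$ on $[a,a']$. The same pair then works.

Otherwise, let $\ell=\|g\|+\|h\|$, so that $\|h\|>\ell(\lambda-a')/(2\lambda)$. Shrink $h$ radially to a vector $h'$ of norm $\ell(\lambda-a')/(2\lambda)$. The corresponding $g'$ satisfies

$$\|g'\|\le\|g\|+\|h\|-\|h'\|=\ell(\lambda+a')/(2\lambda).$$

Therefore

$$\frac{\|g'\|^2}{\lambda+a'}+\frac{\|h'\|^2}{\lambda-a'}\le\frac{\ell^2}{2\lambda}\le\frac{\|g\|^2}{\lambda+a}+\frac{\|h\|^2}{\lambda-a},$$

where the last step is the Cauchy–Schwarz inequality. ∎

### B.2 Proof of Lemma 2

Set $G_t=X_t-X_{t+1}$, $H_t=X_t-Y_t$ and $b_t=\|X_{t+1}-Y_t\|=\|H_t-G_t\|$. The two projections give normal vectors

$$N_{t+1}=G_t-\hat V_t\in\mathrm{NC}(X_{t+1}),\qquad M_t=H_t-\hat V_{t-1}\in\mathrm{NC}(Y_t).$$

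For $t\ge2$, define

$$R_t=V(X_t)+N_t,\qquad P_t=V(X_t)-\hat V_{t-1}=R_t-G_{t-1},\qquad\Phi_t=\|R_t\|^2+2\|P_t\|^2.$$

We will use the identity

$$M_t=H_t-V(X_t)+P_t=H_t-R_t+N_t+P_t.\tag{B.2}$$

**Step 1: Dissipation of the residual.** Let $t\ge2$ and $q_t=\|R_t-G_t\|^2+2\langle N_t,G_t\rangle$. Both summands are nonnegative. Monotonicity of $V$ and the inequality $\langle N_{t+1},G_t\rangle\le0$ give $\langle R_{t+1}-R_t,G_t\rangle\le-\langle N_t,G_t\rangle$. Hence

$$\|R_{t+1}\|^2-\|R_t\|^2=\|P_{t+1}\|^2-\|R_t-G_t\|^2+2\langle R_{t+1}-R_t,G_t\rangle\le\|P_{t+1}\|^2-q_t.\tag{B.3}$$

Insert (B.2) into $\langle M_t,H_t-G_t\rangle\le0$ and use $\langle N_t,H_t\rangle\ge0$. We obtain

$$b_t^2\le(\|R_t-G_t\|+\|P_t\|)b_t+\langle N_t,G_t\rangle.$$

By Young's inequality, $b_t^2\le2q_t+4\|P_t\|^2$. Since $\|P_{t+1}\|\le b_t/4+\|Z_t\|$, it follows that

$$\|P_{t+1}\|^2\le\tfrac14q_t+\tfrac12\|P_t\|^2+2\|Z_t\|^2.$$

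Together with (B.3), this yields

$$d_t:=\Phi_t-\Phi_{t+1}+7\|Z_t\|^2\ge\tfrac14q_t+\tfrac12\|P_t\|^2+\|Z_t\|^2.$$

In particular, $b_t^2$, $\|R_t-G_t\|^2$, $\|P_t\|^2$, $\|P_{t+1}\|^2$ and $\|Z_t\|^2$ are all $\lesssim d_t$.

For $t\ge3$, put $\delta_t=d_{t-1}+d_t$. Comparing consecutive terms shows that any two of the vectors

$$R_{t-1},\quad G_{t-1},\quad R_t,\quad G_t,\quad H_t,\quad R_{t+1}\tag{B.4}$$

are at squared distance $\lesssim\delta_t$.

**Step 2: The normal cone term.** We claim that, for $t\ge3$,

$$\langle N_{t+1},X_{t+1}-Y_t\rangle\lesssim\delta_t.\tag{B.5}$$

Consider $\Lambda=\langle R_{t-1}-R_{t+1},X_{t-1}-X_{t+1}\rangle$. It is the sum of the three nonnegative terms

$$\langle V(X_{t-1})-V(X_{t+1}),X_{t-1}-X_{t+1}\rangle,\quad\langle N_{t-1},X_{t-1}-X_{t+1}\rangle,\quad\langle N_{t+1},X_{t+1}-X_{t-1}\rangle.$$

Because $X_{t-1}-X_{t+1}=G_{t-1}+G_t$, we also have

$$\Lambda=\|R_{t-1}\|^2-\|R_{t+1}\|^2+\langle R_{t-1}-R_{t+1},\,G_{t-1}-R_{t-1}+G_t-R_{t+1}\rangle.$$

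The difference of squares is at most $\delta_t+2\|P_{t+1}\|^2$, and (B.4) controls the inner product. Thus $\Lambda\lesssim\delta_t$.

The midpoint of $X_{t-1}$ and $X_{t+1}$ is $X_t+(G_{t-1}-G_t)/2$. Lemma A.1 and Lipschitz continuity therefore give

$$\|V(X_{t+1})+V(X_{t-1})-2V(X_t)\|^2\lesssim\Lambda+\|G_{t-1}-G_t\|^2\lesssim\delta_t.$$

By (B.2), the vector $E=N_{t+1}+N_{t-1}-2M_t$ equals

$$(R_{t+1}+R_{t-1}-2H_t)-\big(V(X_{t+1})+V(X_{t-1})-2V(X_t)\big)-2P_t,$$

so $\|E\|^2\lesssim\delta_t$. Finally,

$$\begin{aligned}\langle N_{t+1},X_{t+1}-Y_t\rangle={}&\langle E,X_{t+1}-Y_t\rangle+2\langle M_t,X_{t+1}-Y_t\rangle\\&+\langle N_{t-1},Y_t-X_{t-1}\rangle+\langle N_{t-1},X_{t-1}-X_{t+1}\rangle.\end{aligned}$$

The two middle terms are nonpositive. The sum is thus at most $\|E\|b_t+\Lambda$, which proves (B.5).

**Step 3: The moving comparison point.** Let $(u,w)\in\operatorname{gph}A$ and $y=X_t-u-w$. Expanding the squares gives

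$$\|X_{t+1}-u\|^2=\|y\|^2-2\langle G_t-w,Y_t-u\rangle+b_t^2-\|H_t-w\|^2.$$

Recall that $G_t=V(Y_t)+Z_t+N_{t+1}$. Since $V(Y_t)\in A(Y_t)$, we have $\langle V(Y_t)-w,Y_t-u\rangle\ge0$. Since $u\in\mathcal X$, we have $\langle N_{t+1},X_{t+1}-u\rangle\ge0$. Consequently,

$$\langle G_t-w,Y_t-u\rangle\ge\langle Z_t,Y_t-u\rangle-\langle N_{t+1},X_{t+1}-Y_t\rangle.$$

Now use $Y_t-u=y-(H_t-w)$, Young's inequality and (B.5). For a universal constant $C_1\ge0$,

$$\|X_{t+1}-u\|^2\le\|y\|^2-2\langle Z_t,y\rangle-\tfrac12\|H_t-w\|^2+C_1\delta_t.\tag{B.6}$$

Define $\mu_t=(C_1+1)(\Phi_{t-1}+\Phi_t)$. Then

$$\mu_{t+1}-\mu_t=(C_1+1)\big(7\|Z_t\|^2+7\|Z_{t-1}\|^2-\delta_t\big).\tag{B.7}$$

Step 1 gives $\mu_t\lesssim\|H_t\|^2+\delta_t$. For $C_0$ large enough, it follows that

$$\tfrac12\|H_t-w\|^2+\delta_t\ge(\mu_t/C_0-\|w\|^2)_+.$$

Adding (B.6) and (B.7) proves (6).

**Step 4: Proof of (5).** For $t\ge2$, we have $r(X_t)\le\|R_t\|$. Since $X_t=\Pi(X_t+N_t)$, nonexpansiveness gives $\|H_t\|\le\|N_t+\hat V_{t-1}\|\le\|R_t\|+\|P_t\|$. By (B.2),

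$$r(Y_t)\le\|V(Y_t)+M_t\|\le\tfrac54\|H_t\|+\|P_t\|.$$

Thus $\mathcal R_t\lesssim\Phi_t$.

Finally, $Y_1=X_1$ and $x^\star=\Pi(x^\star-V(x^\star))$. By nonexpansiveness and Lipschitz continuity, $X_2$, $Y_2$ and $X_3$ lie within $\mathcal O(D+\|Z_1\|+\|Z_2\|)$ of $x^\star$. The vectors $G_1,G_2,P_2,P_3$, and hence $R_2,R_3$, have norms of at most this order. ∎

**Remark B.1.** For EG, the leading state uses $V(X_t)+Z_t'$ in place of $\hat V_{t-1}$. Then (B.2) holds with $-Z_t'$ in place of $P_t$. Steps 1–3 and the initial bound go through after adding $\|Z_t'\|^2$ to each $\|Z_t\|^2$. Hence Theorem 2(a) holds for $r(X_{t+1})^2$ whenever $\sigma_s^2$ bounds the variance of both calls in iteration $s$.

### B.3 Proof of Theorem 1

By scaling, assume that $\gamma=1$. Set $p_1=p_2=0$ and $\pi_1=\pi_2=1$. For $T\le2$, the claim follows from (5), so let $T\ge3$. Define

$$k_t=C_0+\frac{T+1-t}2,\qquad L_t=Q_{k_t}^0(X_t)+\frac{\mu_t}{k_t}.$$

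Fix $3\le t\le T$ and write $k=k_{t+1}=k_t-1/2$. Let $(u,w)$ attain $Q^1_{k-1/2}(X_t)$, and put $y=X_t-u-w$ and $p_t=y/k$. Lemma 1 gives

$$\|w\|^2+\frac{\|y\|^2}k+\frac12\|p_t\|^2\le Q_{k-1/2}^1(X_t)\le Q_{k_t}^0(X_t).\tag{B.8}$$

In particular, $\|w\|^2\le L_t$ and $k\|p_t\|^2\le L_t$. By (4), we also have $\|p_t\|\le\|X_t-x^\star\|$.

Since $k_t\ge C_0$,

$$\frac{\mu_t}k-\frac{\mu_t}{k_t}=\frac{\mu_t}{2kk_t}\le\frac{C_0\|w\|^2}{2kk_t}+\frac1k\Big(\frac{\mu_t}{C_0}-\|w\|^2\Big)_+.$$

Use the pair $(u,w)$ to bound $Q_k^0(X_{t+1})$, and apply (6), (B.8) and the last display. After adding the nonnegative term $\varepsilon_t(L_t-k\|p_t\|^2)$ to the right-hand side, we get

$$L_{t+1}\le\Big(1+\frac{C_0}{2kk_t}+\varepsilon_t\Big)L_t-2\langle Z_t,p_t\rangle-\Big(\frac12+\varepsilon_tk\Big)\|p_t\|^2+\frac{C_0}k\big(\|Z_t\|^2+\|Z_{t-1}\|^2\big).$$

We have $\sum_tC_0/(2k_{t+1}k_t)=C_0\sum_t(1/k_{t+1}-1/k_t)\le1$. Every partial product of the factors multiplying $L_t$ therefore lies in $[1,e^2]$. Moreover, (4) and (5) give

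$$L_3\lesssim\frac{D^2+\|Z_1\|^2+\|Z_2\|^2}T,\qquad\mathcal R_{T+1}\le C_0^2L_{T+1}.$$

Unrolling the recursion and using $k_{t+1}\ge(T+2-t)/2$ proves (2). ∎

## C Proofs for the stochastic setting

### C.1 Proof of Theorem 2

(a) The iterates are square integrable, and $p_s$ is $\mathcal F_s$-measurable. Hence $\mathbb E\langle Z_s,p_s\rangle=0$, and it suffices to take expectations in (2).

(b) Write $\nu=\nu_T$, which we may assume positive. By Jensen's inequality,

$$\mathbb E[\exp(a\|Z_s\|^2)\mid\mathcal F_s]\le\exp(a\sigma_s^2)\quad\text{if }a\ge0\text{ and }a\sigma_s^2\le1.\tag{C.1}$$

We also have the standard bound

$$\mathbb E[\exp\langle Z_s,v\rangle\mid\mathcal F_s]\le\exp(\sigma_s^2\|v\|^2).\tag{C.2}$$

For $\sigma_s\|v\|\le1$, it follows from $e^x\le x+e^{x^2}$ and (C.1). Otherwise, use $2\langle Z_s,v\rangle\le\sigma_s^2\|v\|^2+\|Z_s\|^2/\sigma_s^2$.

Take $\varepsilon_s=\sigma_s^2/\sum_{j\le T}\sigma_j^2$ in (2). Considering $s\ge T/2$ and $s<T/2$ separately gives

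$$1+\varepsilon_s(T-s)\ge\frac{\sigma_s^2}{2\nu},\qquad\frac{\sigma_s^2}{T+1-s}\le2\nu.$$

Let $W$ be the last term of (2), including its minus sign, and let $W'=\sum_s\|Z_s\|^2/(T+1-s)$. Successive conditioning with (C.2) and (C.1) yields

$$\mathbb E\exp\frac{W}{16C\nu}\le1,\qquad\mathbb E\exp\frac{W'}{2\nu}\le\exp\frac{B_T}{2\nu}.$$

Apply Markov's inequality to each, with failure probability $\delta/2$. ∎

### C.2 Proofs of Theorem 3 and Corollary 1

**Theorem 3.** By scaling, let $\beta=1$. Use one copy of $\mathbb C$ for each $j=0,\dots,\lfloor\log_2T\rfloor$, and let $V$ act on copy $j$ as multiplication by $i2^{-j/2}$. This is the operator of a bilinear game. Put $X_1$ in the last copy, with norm $D$. Let $Z_s=\pm\sigma_s$, with independent fair signs, in the copy $j$ for which $2^j\le T+1-s<2^{j+1}$.

Lemma A.2 applies to each of these inputs, and the cross terms have zero expectation. Hence

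$$\mathbb E\|V(X_{T+1})\|^2\ge\frac1{K^2}\left(\frac{D^2}T+\sum_{s=1}^T\frac{\gamma^2\sigma_s^2}{T+1-s}\right)=\frac{\gamma^2B_T}{K^2}.\qquad∎$$

**Corollary 1.** Part (a) follows from

$$\sum_{s=1}^T\frac1{s(T+1-s)}=\frac2{T+1}\sum_{s=1}^T\frac1s.$$

For the upper bound in (b), take

$$T=\min\big\{\lfloor n/2\rfloor,\lceil\beta D\sqrt n/\sigma\rceil\big\},\qquad m_s=\left\lceil\frac{n}{4\sqrt{T(T+1-s)}}\right\rceil.$$

Then $\sum_sm_s\le T+n/2\le n$ and $B_T\le16\beta^2D^2/T+8\sigma^2T/n$, which has the claimed order.

For the lower bound, use the construction above with individual sample errors $\pm\sigma$. Its analysis depends only on the variances of the batch averages. For any schedule, the Cauchy–Schwarz inequality gives

$$n\sum_{s=1}^T\frac1{m_s(T+1-s)}\ge\Big(\sum_{j=1}^Tj^{-1/2}\Big)^2\ge T.$$

Thus $B_T\ge\beta^2D^2/T+\sigma^2T/n$, and the claim follows because $1\le T\le n$. ∎

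### C.3 Proof of Theorem 4

By scaling, let $\beta=1$. Write $W_t=V(Y_t)$. As in [3], we separate the most recent error from the state. For $t\ge2$, the point $\tilde X_t=X_{t-1}-\eta_{t-1}W_{t-1}$ is $\mathcal F_{t-1}$-measurable, and

$$X_t=\tilde X_t-\eta_{t-1}Z_{t-1},\qquad Y_t=\tilde X_t-\gamma_tW_{t-1}-(\gamma_t+\eta_{t-1})Z_{t-1}.\tag{C.3}$$

**One step.** Let $u$ be $\mathcal F_{t-1}$-measurable and square integrable. Set $w=V(u)$ and $y=X_t-u-\gamma_tw$. Monotonicity between $Y_t$ and $u$ reads

$$\langle W_t-w,y\rangle\ge\gamma_t\langle W_t-w,W_{t-1}-w+Z_{t-1}\rangle.$$

Using $2\langle a,b\rangle\ge\|a\|^2-\|a-b\|^2$ and $\eta_t\le\gamma_t$, we deduce

$$\|y-\eta_t(W_t-w)\|^2\le\|y\|^2+\gamma_t\eta_t\|W_t-W_{t-1}\|^2-2\gamma_t\eta_t\langle W_t-w,Z_{t-1}\rangle.$$

Comparing $W_t$ with the $\mathcal F_{t-1}$-measurable vector $V(\tilde X_t-\gamma_tW_{t-1})$ gives

$$-\mathbb E\langle W_t-w,Z_{t-1}\rangle\le(\gamma_t+\eta_{t-1})\sigma^2.$$

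Consequently,

$$\mathbb E\|\tilde X_{t+1}-u-(\gamma_t-\eta_t)w\|^2\le\mathbb E\|\tilde X_t-u-\gamma_tw\|^2+e_t,\tag{C.4}$$

where

$$e_t=\eta_{t-1}^2\sigma^2+2\gamma_t\eta_t(\gamma_t+\eta_{t-1})\sigma^2+\gamma_t\eta_t\mathbb E\|W_t-W_{t-1}\|^2.$$

**Size of the errors.** Since $Y_t-Y_{t-1}=-(\gamma_t+\eta_{t-1})\hat V_{t-1}+\gamma_{t-1}\hat V_{t-2}$, we have

$$e_t\lesssim\sigma^2/t+t^{-5/4}\max_{s<t}\mathbb E\|W_s\|^2.$$

Let $U_t=\max_{2\le s\le t}\mathbb E\|\tilde X_s-x^\star\|^2$, so that $U_2\lesssim D^2$. We have $\|W_1\|\le D$ and, by (C.3),

$$\|W_s\|\le\|\tilde X_s-x^\star\|+\tfrac14\|W_{s-1}\|+\tfrac12\|Z_{s-1}\|.$$

Hence $\max_{s\le t}\mathbb E\|W_s\|^2\lesssim U_t+D^2+\sigma^2$. Taking $u=x^\star$ in (C.4) now gives

$$U_{t+1}\le(1+Ct^{-5/4})U_t+C(D^2+\sigma^2)/t.$$

Thus $U_t\lesssim(D^2+\sigma^2)\log(2t)$, and so $e_t\lesssim(D^2+\sigma^2)/t$.

**The Lyapunov function.** For $t\ge2$, let $a_t=\gamma_{t-1}-\eta_{t-1}\ge0$. Since $\gamma_{t-1}-\gamma_t\le\eta_{t-1}/4$, we have $\gamma_t-a_t\ge\eta_t/2$ and $\gamma_t^2-a_t^2\ge t^{-3/4}/32$. Define $k_{T+1}=1$ and $k_t=k_{t+1}+\gamma_t^2-a_t^2$. Then

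$$k_{t+1}\ge1+(T-t)T^{-3/4}/32.$$

Apply (C.4) with the pair that attains $Q_{k_{t+1}}^{\gamma_t}(\tilde X_t)$, which is square integrable by (4). Lemma 1 yields

$$\mathbb E\,Q_{k_{t+1}}^{a_{t+1}}(\tilde X_{t+1})\le\mathbb E\,Q_{k_{t+1}}^{\gamma_t}(\tilde X_t)+\frac{e_t}{k_{t+1}}\le\mathbb E\,Q_{k_t}^{a_t}(\tilde X_t)+\frac{e_t}{k_{t+1}}.$$

Telescope, use (4), and split the resulting sum at $T/2$:

$$\mathbb E\,Q_1^{a_{T+1}}(\tilde X_{T+1})\lesssim\frac{D^2}{k_2}+\sum_{t=2}^T\frac{D^2+\sigma^2}{tk_{t+1}}\lesssim(D^2+\sigma^2)\frac{\log(2T)}{T^{1/4}}.$$

Finally, $\|V(x)\|\le(1+a)\|w\|+\|x-u-aw\|$ whenever $w=V(u)$. Hence $\|V(x)\|^2\lesssim Q_1^a(x)$ for $a\le1$. Since $\mathbb E\|X_{T+1}-\tilde X_{T+1}\|^2\le\sigma^2/T$, the theorem follows. ∎

### C.4 Proof of Theorem 5

Let $\lambda>0$ be a sufficiently small universal constant. Put $\Theta=T^{1/4}$ for part (a) and $\Theta=1$ for part (b), and let $\omega=1/(2\sqrt\Theta)$.

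**Schedules that fail on a rotation.** For (a), first take $V(x)=i\omega x$ on $\mathbb C$. For (b), take $V(x,z)=(i\omega x,1/2)$ on $\mathbb C\times[0,\infty)$, with $z_1=0$. For these operators it suffices to show that $\mathbb E|x_{T+1}|^2\gtrsim1$.

If $\sum_{t\le T}\gamma_t\eta_t\le2\Theta$, take $x_1=1$ and no noise, and apply Lemma A.2.

Otherwise, let $\tau$ be the largest index with $\sum_{t=\tau}^T\gamma_t\eta_t\ge\Theta$. Each summand is at most $1/16$, so $\tau\ge2$ and $\sum_{t=\tau-1}^T\gamma_t\eta_t\le2\Theta$. The bounds of Lemma A.2 therefore hold for all $s\ge\tau-1$ and all horizons up to $T$.

Let $S=\sum_{t=\tau-1}^T\eta_t^2$. If $S\ge\lambda^2$, start at the origin and add independent fair signs to the $x$-component at times $\tau-1,\dots,T$. Then $\mathbb E|x_{T+1}|^2\ge\lambda^2/K^2$.

We may thus assume that $S<\lambda^2$. In both constructions below, we start at the solution $0$ and put noise $n_t$ only in the $z$-component, from time $\tau-1$ on. We write $X_t=(x_t,z_t)$ and $Y_t=(x_t',y_t)$, and we denote by $f_t$ the $z$-component of $V(Y_t)$. Unless stated otherwise, sums run over $\tau\le t\le T$.

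**Part (a): The operator.** Let $\chi\colon\mathbb C\to[0,1]$ be smooth and radial, equal to $1$ on the unit disc and to $0$ outside the disc of radius $2$. On $\mathbb C^2$, define

$$\mathcal L(x,z)=\tfrac12|z|^2+\kappa\chi(x)\chi(z)\operatorname{Re}(\bar xz^2)-\tfrac12\big(|x|-\tfrac12\big)_+^2.$$

Here $\kappa\in(0,1/2]$ is a universal constant for which the Hessian of the middle term has norm at most $1/2$. Then $\mathcal L$ is convex in $z$. It is also concave in $x$: the middle term is linear in $x$ for $|x|\le1$, and the last term has Hessian at most $-I/2$ for $|x|\ge1$. Therefore

$$V(x,z)=\big(i\omega x-\lambda\nabla_x\mathcal L,\ \lambda\nabla_z\mathcal L\big)$$

is monotone and $1$-Lipschitz, and $V(0)=0$. We need two further properties:

- The map $z\mapsto\nabla_z\mathcal L(x,z)$ is odd, and it differs from the identity by a $\frac12$-Lipschitz map.
- For $|x|\le1/2$, the first component of $V$ is $i\omega x-\lambda\kappa\chi(z)z^2$.

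**Part (a): The noise.** Let $\Gamma=\sum\gamma_t^2\eta_t$. Hölder's inequality gives

$$T^{1/4}\le\sum\gamma_t\eta_t\le\Gamma^{1/2}S^{1/4}T^{1/4},$$

so $\Gamma\ge1$. For $\tau\le t\le T$, let $n_{t-1}$ have modulus $\Gamma^{-1/2}$, an independent fair sign, and a fixed phase for which $\rho_tn_{t-1}^2=|\rho_t|/\Gamma$. All other errors are zero. In particular, $\sum\eta_t|\gamma_tn_{t-1}|^2=1$.

Write $y_t=\xi_t-\gamma_tn_{t-1}$, where $\xi_t=z_t-\gamma_tf_{t-1}$. We show that $\Xi=\mathbb E\sum\eta_t|\xi_t|^2$ is small. Decompose

$$f_t=f_t^\circ+\lambda h_t,\qquad f_t^\circ=\lambda\nabla_z\mathcal L(x_t',-\gamma_tn_{t-1}),\qquad|h_t-\xi_t|\le|\xi_t|/2.$$

Both $x_t'$ and $z_t+\eta_{t-1}n_{t-1}$ are $\mathcal F_{t-1}$-measurable. Oddness and convexity in $z$ thus give

$$\mathbb E\langle f_t^\circ,z_t\rangle=-\eta_{t-1}\mathbb E\langle f_t^\circ,n_{t-1}\rangle\ge0.$$

Moreover, $\langle h_t,z_t\rangle=\langle h_t,\xi_t+\gamma_tf_{t-1}\rangle\ge|\xi_t|^2/4-|f_{t-1}|^2$. Hence

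$$\mathbb E|z_{t+1}|^2\le\mathbb E\Big[|z_t|^2-\tfrac\lambda2\eta_t|\xi_t|^2+2\lambda\eta_t|f_{t-1}|^2+\eta_t^2|f_t|^2\Big]+\eta_t^2.$$

Sum over $t$, using $|z_\tau|\le\eta_{\tau-1}$, $f_{\tau-1}=0$, the monotonicity of $(\eta_t)$ and $|f_t|\le\frac32\lambda|y_t|$. This gives

$$\tfrac\lambda2\Xi\le S+\mathbb E\sum\eta_t|f_t|^2\le\lambda^2+5\lambda^2(\Xi+1),$$

so $\Xi\le24\lambda$. With probability at least $1/2$, we therefore have $\sum\eta_t|\xi_t|^2\le48\lambda$, and hence $\sum\eta_t|y_t|^2\le4$. We work on this event.

**Part (a): Conclusion.** As long as $|x_s'|\le1/2$ for $s\le t$, the $x$-component follows (A.1) with $b_s=-\lambda\kappa\chi(y_s)y_s^2$. Then $|x_{t+1}|\le2K\lambda$ and $|v_t|\le1$, so $|x_{t+1}'|\le2K\lambda+1/4\le1/2$. By induction, (A.1) holds up to time $T$, and

$$x_{T+1}=-\lambda\kappa\sum\rho_t\chi(y_t)y_t^2.$$

The derivative of $y\mapsto\chi(y)y^2$ is $\mathcal O(|y|)$, so

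$$|\chi(y_t)y_t^2-\gamma_t^2n_{t-1}^2|\lesssim(|\gamma_tn_{t-1}|+|\xi_t|)|\xi_t|.$$

By the choice of phases, $\sum\rho_t\gamma_t^2n_{t-1}^2\ge1/K$. The Cauchy–Schwarz inequality then gives

$$|x_{T+1}|\ge\lambda\kappa\big(1/K-\mathcal O(\sqrt\lambda)\big)\gtrsim1.$$

Finally, for $|x|\le1/2$, the two components of $V(x,z)$ have norms at least $\omega|x|-\lambda|z|$ and $\lambda|z|/2$. Thus $\|V(X_{T+1})\|\ge\omega|x_{T+1}|/3\gtrsim T^{-1/8}$ with probability at least $1/2$. This proves (a).

**Part (b).** On $\mathcal X=\mathbb C\times[0,\infty)$, consider

$$V(x,z)=\big(ix/2-\zeta z,\ 1/2+\operatorname{Re}(\bar\zeta x)\big),\qquad\zeta\in\{0,\pm\lambda,\pm i\lambda\}.$$

The linear part is skew-symmetric and has norm at most $1$. At a solution, the first component vanishes. The second then equals $1/2$, which forces $z=0$ and $x=0$. So the origin is the unique solution. The case $\zeta=0$ was used above.

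By the pigeonhole principle, there is a nonzero choice of $\zeta$ for which

$$I=\{t\in[\tau,T]:\operatorname{Re}(-\rho_t\zeta)\ge\lambda|\rho_t|/2\}$$

satisfies $\sum_{t\in I}\gamma_t\eta_t\ge1/4$. Let $n_{t-1}$ be an independent fair sign for each $t\in I$, and let all other errors be zero. The $x$-component follows (A.1) with $b_t=-\zeta y_t$, while

$$y_t=\big(z_t-\gamma_t(f_{t-1}+n_{t-1})\big)_+,\qquad z_{t+1}=\big(z_t-\eta_t(f_t+n_t)\big)_+.$$

Let $\mathcal T$ be the first time at which $|x_t'|>1$. For $t<\mathcal T$, we have $f_t\in[1/4,3/4]$, so

$$\mathbb E[z_{t+1}^2\mid\mathcal F_t]\le z_t^2-\eta_tz_t/2+2\eta_t^2.$$

It follows that

$$z_{t\wedge\mathcal T}^2+\frac12\sum_{s<t\wedge\mathcal T}\eta_sz_s+2\sum_{s=t}^T\eta_s^2,\qquad\tau-1\le t\le T+1,$$

is a nonnegative supermartingale that starts at $2S<2\lambda^2$. By the maximal inequality, it stays below $8\lambda^2$ with probability at least $3/4$.

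Let $I^-=\{t\in I:n_{t-1}=-1\}$. By symmetry, $\sum_{t\in I^-}\gamma_t\eta_t\ge1/8$ with probability at least $1/2$. We work on the intersection of these two events, which has probability at least $1/4$.

For $\tau\le t\le T$ with $t<\mathcal T$, we have $|y_t-\gamma_tc_t|\le z_t\le1$, where $c_t=(-f_{t-1}-n_{t-1})_+$. This number lies in $[1/4,3/4]$ on $I^-$ and vanishes elsewhere. Lemma A.2 gives $|x_{t+1}|\le K\lambda(2+16\lambda^2)$. Since also $|v_t|\le1$, we get $|x_{t+1}'|\le1$. Hence $\mathcal T>T$, and

$$\operatorname{Re}x_{T+1}=\sum\operatorname{Re}(-\rho_t\zeta)\,y_t\ge\lambda\left(\frac1{64K}-16K\lambda^2\right)\gtrsim1.$$

This proves (b). ∎
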